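\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{titlepage}
\hfill Claude. Autonomous unpublished manuscript

\begin{center}
{\bf \Large Swampland Conjectures and the Longest Possible Expansion}
\end{center}

\begin{abstract}
\noindent
The range and de Sitter swampland conjectures (SCs) have been estimated to leave only a few e-foldings of future expansion, against the $\sim94$ needed in cyclic cosmology. That estimate concerns one scalar field. We find the limit for any number of fields and any field-space metric, with matter present and without slow roll. If $|\nabla V|\geq cV$ and $\nabla\nabla V\leq KV$ within a geodesic range $\Delta$, the number of e-foldings is at most $\sqrt K\Delta/2\epsilon_*$ plus an explicit constant, where $\epsilon_*$ is the smaller root of $6\epsilon^2-(2K+6+c^2)\epsilon+3c^2$. Exact two-field solutions show that the coefficient of $\Delta$ is optimal for every $K>c^2$. At large $K$ the maximum is $K^{3/2}\Delta/3c^2$. For $c=\Delta=1$ and present-day densities, 94 e-foldings are impossible if $K\leq38$, while a matter-free solution with $K=120$ exceeds 100. If the range is measured along the trajectory, 94 accelerated e-foldings require $K>1.5\times10^4$.
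\end{abstract}
\end{titlepage}

\section{Introduction}

How long can the present expansion of the universe continue if gravity is described by string theory? A cosmological constant would sustain it for ever. The swampland conjectures deny that option, and so they turn a question about quantum gravity into one about the cosmic future.

In reduced Planck units the two relevant conjectures \cite{OV,OOSV,GK,OPSV} read as follows.

{\it SC1:~~~ The effective theory holds only within a distance $\Delta\sim O(1)$ in field space.}

{\it SC2:~~~ Where $V>0$, either $|\nabla V|\geq cV$ or the Hessian $\nabla\nabla V$ has an eigenvalue at most $-c'V$, with $c,c'\sim O(1)$.}

From SC1 and the first clause of SC2, Agrawal, Obied, Steinhardt and Vafa \cite{AOSV} estimated the number of remaining e-foldings for one quintessence field to be
\begin{equation}
E_T\simeq\frac{3\Delta}{2c\,\Omega_0},
\label{old}
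\end{equation}
where $\Omega_0\simeq0.7$ is the present dark energy fraction. Corian\`o and Frampton \cite{CF} observed that the cyclic cosmology of \cite{BF} needs $E_T\simeq94$. They concluded that either $\Delta\sim100$, or the cyclic estimate is far too large, or string theory fails. A different cyclic model was confronted with the SCs in \cite{Scherrer}, and single-field lifetimes have recently been bounded by means of the Higuchi inequality \cite{AAB}.

String compactifications contain many scalars, and then Eq.(\ref{old}) does not apply. A trajectory that turns can accelerate the universe on a steep potential \cite{Brown,AP,CDP,ASSV}, and its endpoints can be much closer than its length suggests \cite{BPR}. In slow roll, rapid turning is known to require a large Hessian along the trajectory \cite{Fat}. Payeur, McDonough and Brandenberger \cite{PMB} computed the lifetime allowed by SC1 on one two-field attractor. There are also late-time bounds for sums of exponential potentials \cite{STT} and bounds on turning in asymptotic hyperbolic geometries \cite{FLNS}. Each of these works assumes slow roll or a particular class of models. To our knowledge, the longest lifetime over all geometries, potentials and trajectories has not been determined.

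We shall see that it depends on one number besides $c$ and $\Delta$. This is an upper bound $K$ on the squared masses in units of $V$,
\begin{equation}
\nabla_i\nabla_jV\leq K\,V\,G_{ij},
\label{hess}
\end{equation}
where $G_{ij}$ is the field-space metric. Eq.(\ref{hess}) is not a further conjecture. It labels the theories, and we shall show that no limit exists without it. Our main result is that the longest lifetime is
\begin{equation}
E_T^{\max}=\frac{\sqrt K}{2\epsilon_*}\,\Delta+O(1)\qquad(\Delta\to\infty),
\end{equation}
with $\epsilon_*(c,K)$ defined below. Both the upper and the lower bound are explicit at every $\Delta$, so they can be used at $\Delta=1$. We begin with the rate at which the dark energy must decay.

\section{Quintessence}

Consider any number of scalars with action
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac12R-\frac12G_{ij}(\phi)\,\partial_\mu\phi^i\partial^\mu\phi^j-V(\phi)\right]+S_m ,
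\end{equation}
where $G_{ij}$ is smooth and positive definite, $V$ is twice continuously differentiable, and $S_m$ describes uncoupled pressureless matter. In an expanding flat FLRW universe,
\begin{equation}
3H^2=\rho_\phi+\rho_m,\qquad 2\dot H=-\dot\phi^2-\rho_m,\qquad D_t\dot\phi+3H\dot\phi+\nabla V=0 ,
\label{eom}
\end{equation}
with $\rho_\phi=\frac12\dot\phi^2+V$ and $\rho_m\propto a^{-3}$. Norms and covariant derivatives refer to $G_{ij}$. A prime means $d/dN$, where $N=\ln a$, and a subscript $0$ refers to the present time $N=0$.

We follow the solution while $V>0$. Let $\lambda=|\nabla V|/V$, and define $K_T$ by $\nabla\nabla V(\dot\phi,\dot\phi)=K_TV\dot\phi^2$. In this section we assume only that, along the trajectory,
\begin{equation}
\lambda\geq c>0,\qquad K_T\leq K .
\label{along}
\end{equation}
Since $K$ is an upper bound, we may take $K>c^2$. To simplify the constants we also assume throughout that
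\begin{equation}
\dot V\leq0\quad\text{and}\quad V\geq H^2\qquad\text{at }N=0 .
\label{today}
\end{equation}
The second condition says $\Omega_0(1-\omega_0)\geq2/3$, where $\omega$ is the dark energy equation of state. It holds comfortably today.

We use a variant of the variables of Copeland, Liddle and Wands \cite{CLW},
\begin{equation}
s=\frac{\dot\phi^2}{2H^2},\qquad W=\frac V{H^2},\qquad\mu=\frac{\rho_m}{H^2},\qquad q=-\frac{\dot V}{H^3}.
\end{equation}
They satisfy $s+W+\mu=3$ and $\epsilon\equiv-\dot H/H^2=s+\mu/2$. Differentiating $u\equiv-\dot V=-\nabla V\cdot\dot\phi$ with the help of Eq.(\ref{eom}) gives
\begin{equation}
\dot u+3Hu=|\nabla V|^2-K_TV\dot\phi^2 .
\label{u}
\end{equation}
Neither the curvature of field space nor the turning rate appears here. The evolution equations are
\begin{align}
s'&=q-(6-2\epsilon)s,\qquad\mu'=(2\epsilon-3)\mu,\label{sprime}\\
q'&=\lambda^2W^2-2K_TsW-3(1-\epsilon)q.\label{qprime}
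\end{align}

The last term in Eq.(\ref{qprime}) has no definite sign. It is removed by the combination
\begin{equation}
Y=q+\tfrac32s(W-1)=q+3s-\tfrac32s^2-\tfrac32s\mu .
\end{equation}
Indeed $Y'=q'+3(1-\epsilon)s'-\frac32s\mu'$, and using $3-\epsilon=W+\mu/2$ we find the exact identity
\begin{equation}
Y'=\lambda^2W^2-2(K_T+3-3\epsilon)\,sW+\tfrac32s\mu .
\label{Y}
\end{equation}

Next we separate the dark energy from the matter. Put $\Omega=\rho_\phi/3H^2$ and $\eta=\frac32(1+\omega)$, so that $0\leq\eta<3$ and
\begin{equation}
s=\Omega\eta,\quad W=\Omega(3-\eta),\quad\mu=3(1-\Omega),\quad\epsilon=\eta+(1-\Omega)(\tfrac32-\eta).
\end{equation}
Eqs.(\ref{along}) and (\ref{Y}) give
\begin{equation}
Y'\geq\Omega^2(3-\eta)\,Q(\eta)+\Omega(1-\Omega)\,\eta\left[6\Omega(3-\eta)(\tfrac32-\eta)+\tfrac92\right],
\label{split}
\end{equation}
where
\begin{equation}
Q(\eta)=6\eta^2-(2K+6+c^2)\,\eta+3c^2 .
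\end{equation}
The square bracket is positive because $(3-\eta)(\frac32-\eta)\geq-\frac9{16}$, so the second term may be dropped.

We have $Q(0)>0$, $Q(1)=2(c^2-K)<0$ and $Q(c^2/2)=c^2(c^2-K)<0$. The roots of $Q$ therefore obey $0<\epsilon_*<\min(1,c^2/2)$ and $\epsilon_+>1$, with
\begin{equation}
\epsilon_*=\frac{2K+6+c^2-\sqrt{(2K+6+c^2)^2-72c^2}}{12}.
\label{epsstar}
\end{equation}
At large $K$, $\epsilon_*\simeq3c^2/2(K+3)$. This is also the value obtained by combining the slow-roll relations of \cite{AP} and \cite{Fat}. What remains to be shown is that no oscillating or transient motion does better.

Define $A=6(3-\epsilon_*)(\epsilon_+-\epsilon_*)$, so that $\epsilon_*A=(3-\epsilon_*)(3c^2-6\epsilon_*^2)$. The factorisation
\begin{equation}
(3-\eta)Q(\eta)-A(\epsilon_*-\eta)=6(\eta-\epsilon_*)^2(3-\eta+\epsilon_+-\epsilon_*)\geq0
\end{equation}
turns Eq.(\ref{split}) into
\begin{equation}
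\Omega^2\leq\frac{\Omega^2\eta}{\epsilon_*}+\frac{Y'}{\epsilon_*A}.
\label{part1}
\end{equation}
The continuity equations read $(\ln\rho_\phi)'=-2\eta$ and $\Omega'=\Omega(1-\Omega)(3-2\eta)$. The second of them gives
\begin{equation}
1-\Omega^2=\tfrac23(1-\Omega^2)\,\eta+\tfrac13(\Omega+\ln\Omega)' .
\label{part2}
\end{equation}
We add Eqs.(\ref{part1}) and (\ref{part2}), use $\frac23<1/\epsilon_*$, and integrate from $0$ to $n$:
\begin{equation}
n\leq\frac1{2\epsilon_*}\ln\frac{\rho_{\phi0}}{\rho_\phi(n)}+\frac{Y(n)-Y_0}{\epsilon_*A}+\frac{1-\Omega_0-\ln\Omega_0}3 .
\label{n}
\end{equation}

Eq.(\ref{today}) implies $Y_0\geq0$. The final value $Y(n)$ need not be small, but its average over one e-folding is. By Eq.(\ref{sprime}),
\begin{equation}
Y=s'+s\left(\tfrac72W+\mu-\tfrac32\right)\leq s'+s\left(9-\tfrac72s\right)<s'+6 ,
\end{equation}
and $0\leq s<3$, so this average is below $9$. For $N\geq1$ we average Eq.(\ref{n}) over $N-1\leq n\leq N$ and recall that $\rho_\phi$ never increases. This proves the following statement, which is trivial for $N<1$.

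{\it Result 1:~~~ As long as $V>0$ and Eq.(\ref{along}) holds,}
\begin{equation}
N\leq\frac1{2\epsilon_*}\ln\frac{\rho_{\phi0}}{\rho_\phi(N)}+B,\qquad B=1+\frac9{\epsilon_*A}+\frac{1-\Omega_0-\ln\Omega_0}3 .
\label{R1}
\end{equation}

Thus the dark energy falls at least as fast as $a^{-2\epsilon_*}$, up to a known factor. The expansion need not be accelerating.

The second clause of SC2 allows a classical field to rest for ever on a hilltop, so no classical bound can count the time spent under that clause. Our argument does still count all the other e-foldings. Where $\lambda<c$, Eq.(\ref{split}) with $c=0$ gives $Y'\geq-6(K+3)\Omega^2\eta$. Also $A=6(K+3-6\epsilon_*+\epsilon_*^2)<6(K+3)$. Hence, for a trajectory that uses both clauses, Eq.(\ref{R1}) bounds the number of e-foldings with $\lambda\geq c$, provided $1/2\epsilon_*$ is multiplied by $6(K+3)/A$. The same applies to Result 2 below.

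\section{Field Range}

We first read SC1 as a limit on geodesic distance. Suppose that Eq.(\ref{hess}) holds in the ball of radius $\Delta$ about the present point $\phi_0$, and that each point of the ball is joined to $\phi_0$ by a minimising geodesic. Let $E_T$ be the number of e-foldings for which the field stays in the ball with $V>0$ and $\lambda\geq c$. We write $k=\sqrt K$.

Take a point $\phi$ of the trajectory, and let $g(x)$ be the potential at distance $x$ along the geodesic from $\phi$ to $\phi_0$. Then $g_{,xx}\leq k^2g$, and variation of constants gives $g(x)\leq g(0)\cosh kx+k^{-1}g_{,x}(0)\sinh kx$. Therefore
\begin{equation}
V_0\leq V\cosh k\Delta+k^{-1}|\nabla V|\sinh k\Delta .
\end{equation}
With $V_c=V_0e^{-k\Delta}$, it follows that
\begin{equation}
0<V\leq V_c\quad\Longrightarrow\quad|\nabla V|\geq kV_c .
\label{force}
\end{equation}
In words, the force cannot fade away once the potential has dropped below $V_c$.

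Let $N_1$ be the first time at which $\rho_\phi$ and $\rho_m$ are both at most $V_c$, or let $N_1=E_T$ if there is no such time. Put
\begin{equation}
L=\ln\frac{\rho_{\phi0}}{V_c}=k\Delta+\ln\frac2{1-\omega_0}.
\end{equation}
By Result 1, $\rho_\phi>V_c$ requires $N<L/2\epsilon_*+B$. Since $\rho_{m0}\leq\rho_{\phi0}/\Omega_0$, the inequality $\rho_m>V_c$ requires $N<(L-\ln\Omega_0)/3$, which is a smaller number. Hence $N_1\leq L/2\epsilon_*+B$.

After $N_1$ we have $H^2\leq H_c^2\equiv2V_c/3$ and $V\dot\phi^2=2V(\rho_\phi-V)\leq V_c^2/2$. Eqs.(\ref{u}) and (\ref{force}) then give
\begin{equation}
\left(e^{3N}u\right)'\geq\frac{KV_c^2}{2H_c}\,e^{3N}.
\end{equation}
The remaining evolution thus consists of at most two stages, one with $u\leq0$ followed by one with $u\geq0$. Let $N_2$ be the time separating them, taken at the appropriate endpoint if one stage is absent. Integrating from $N_2$ in either direction,
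\begin{equation}
|V'|=\frac{|u|}H\geq\frac{KV_c^2}{6H_c^2}\left(1-e^{-3|N-N_2|}\right)=\frac{KV_c}4\left(1-e^{-3|N-N_2|}\right).
\end{equation}
During a stage of $l$ e-foldings, $V$ therefore changes by at least $\frac14KV_c(l-\frac13)$. It cannot change by more than $V_c$, so $l\leq\frac13+4/K$. Adding the two stages to $N_1$, we obtain our main bound.

{\it Result 2:~~~ For any number of fields and any field-space metric,}
\begin{equation}
E_T\leq\frac1{2\epsilon_*}\left(\sqrt K\,\Delta+\ln\frac2{1-\omega_0}\right)+B+\frac23+\frac8K .
\label{R2}
\end{equation}

This may look wasteful. Result 1 is saturated where the slope is as small as $c$, whereas Eq.(\ref{force}) is saturated where it is as large as $k$. However, the trajectory and the geodesic need not pass through the same region. We now construct theories in which both limits are approached together. The shortcut through a hyperbolic region is the effect noted in \cite{BPR}.

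Take two fields $(\tau,z)$ with
\begin{equation}
G=dz^2+\frac{d\tau^2}{\sigma(z)^2},\qquad V\propto e^{h(z)-\tau},
\end{equation}
and define $\kappa=-\sigma_{,z}/\sigma$ and $\nu=h_{,z}$. Then $\lambda^2=\sigma^2+\nu^2$, and in the orthonormal frame along $(\tau,z)$
\begin{equation}
\frac{\nabla\nabla V}V=\begin{pmatrix}\sigma^2+\kappa\nu&\sigma(\kappa-\nu)\\ \sigma(\kappa-\nu)&\nu_{,z}+\nu^2\end{pmatrix}.
\label{matrix}
\end{equation}
Without matter, the field equation is $D_N\phi'+(3-\epsilon)(\phi'+\nabla\ln V)=0$. Its $\tau$ component is solved at constant $z$ by $\tau'=\sigma^2$ and $\epsilon=\sigma^2/2$. Its $z$ component then requires
\begin{equation}
\Theta(z)\equiv\kappa\sigma^2-\left(3-\tfrac12\sigma^2\right)\nu=0 .
\end{equation}
Each zero of $\Theta$ with $\sigma^2<2$ thus gives an exact accelerating solution.

Fix any $\epsilon_1$ with $\epsilon_*<\epsilon_1<\min(1,c^2/2)$. Define $z_1>0$ by $k/\cosh kz_1=\sqrt{2\epsilon_1}$, and for $z\leq z_1$ choose
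\begin{equation}
\sigma=\frac k{\cosh kz},\qquad e^h=\cosh kz .
\end{equation}
This is part of a hyperbolic plane of curvature $-K$, on which $\lambda=k$ and $\nabla\nabla V=KVG$.

For $z\geq z_1$ we prescribe two functions $\lambda(z)$ and $b(z)\geq0$, and determine the theory from
\begin{equation}
\nu=\sqrt{\lambda^2-\sigma^2},\qquad\kappa=\nu+b,\qquad\sigma_{,z}=-\kappa\sigma .
\label{ode}
\end{equation}
Let $\xi=(z-z_1)/\delta$, with $\delta$ small. We take $\lambda=\Lambda(\xi)$, where $\Lambda$ is smooth, equals $k$ for $\xi\leq0$, equals $c$ for $\xi\geq1$, and has negative derivative in between. We take $b=\beta(\xi)$, where $\beta$ is a smooth bump with compact support in $(0,1)$, to be chosen shortly.

Since $\sigma$ decreases from $\sqrt{2\epsilon_1}<c$, Eq.(\ref{ode}) has a smooth solution for all $z\geq z_1$, with $\nu$ bounded away from zero. The metric is complete because $\sigma\leq k$, and $\lambda\geq c$ everywhere. Eq.(\ref{matrix}) becomes
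\begin{equation}
\frac{\nabla\nabla V}V=\begin{pmatrix}\lambda^2+\nu b&\sigma b\\ \sigma b&\lambda^2+(\lambda\lambda_{,z}+\sigma^2b)/\nu\end{pmatrix}.
\label{matrix2}
\end{equation}
Where $b=0$, this obeys Eq.(\ref{hess}).

As $\delta\to0$ we have $\sigma^2\to2\epsilon_1$ and $\nu\to\bar\nu\equiv\sqrt{\Lambda^2-2\epsilon_1}$, uniformly for $0\leq\xi\leq1$. At $\xi=1$,
\begin{equation}
2\epsilon_1+\frac{3-\epsilon_1}{2\epsilon_1}\,\bar\nu^2=K+\frac{Q(\epsilon_1)}{2\epsilon_1}<K .
\end{equation}
At some $\xi_1$ slightly below $1$ there is therefore a number $\beta_1$ with
\begin{equation}
\frac{3-\epsilon_1}{2\epsilon_1}\,\bar\nu<\bar\nu+\beta_1<\frac{K-2\epsilon_1}{\bar\nu},
\label{window}
\end{equation}
and $\beta_1>0$ because $\epsilon_1<1$. Let $\beta$ have its maximum $\beta_1$ at $\xi_1$. By the right-hand inequality, we can make its support so narrow that $\Lambda^2+\bar\nu\beta<K$ there.

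On that support, as $\delta\to0$, the first diagonal entry of Eq.(\ref{matrix2}) stays uniformly below $K$. The off-diagonal entry stays bounded, and the second diagonal entry tends uniformly to $-\infty$. So Eq.(\ref{hess}) holds on the whole field space for small $\delta$.

At $\xi=0$ we have $\Theta=3\nu(\epsilon_1-1)<0$. At $\xi_1$ the left-hand inequality of Eq.(\ref{window}) gives $\Theta>0$ for small $\delta$. There is thus an exact solution within $\delta$ of $z_1$, with constant $\epsilon\leq\epsilon_1$, and it satisfies Eq.(\ref{today}).

After $N$ e-foldings this solution has moved by $2\epsilon N$ in $\tau$. To bound its distance $d$ from the starting point, step across to $z=z_1$, follow the hyperbolic geodesic, and step back. That geodesic stays in the convex strip $|z|\leq z_1$. Its length $d_1$ is the summit of a Saccheri quadrilateral, $\sinh(kd_1/2)=\cosh kz_1\,\sinh\epsilon N$. Therefore
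\begin{equation}
d\leq2\delta+\frac2k\,{\rm arcsinh}\left(\sqrt{\frac K{2\epsilon_1}}\,\sinh\epsilon_1N\right).
\end{equation}
Taking $\epsilon_1$ close to $\epsilon_*$, and then $\delta$ small, gives the converse of Result 2.

{\it Result 3:~~~ For every $K>c^2$ and $\Delta>0$ there are smooth two-field theories, obeying $|\nabla V|\geq cV>0$ and Eq.(\ref{hess}) on a complete field space, with matter-free solutions for which $E_T$ exceeds any given number less than}
\begin{equation}
E_-=\frac1{\epsilon_*}\,{\rm arcsinh}\left(\sqrt{\frac{2\epsilon_*}K}\,\sinh\frac{\sqrt K\,\Delta}2\right).
\label{R3}
\end{equation}

Since ${\rm arcsinh}\,x>\ln2x$,
\begin{equation}
E_->\frac1{2\epsilon_*}\left[\sqrt K\,\Delta-\ln\frac K{2\epsilon_*}+2\ln\left(1-e^{-\sqrt K\Delta}\right)\right].
\end{equation}
The coefficient of $\Delta$ in Eq.(\ref{R2}) is therefore optimal for every $K>c^2$. The same solutions show that the exponent in Result 1 is optimal. At fixed $c$, $\Delta$ and $\Omega_0$, the ratio of Eq.(\ref{R2}) to Eq.(\ref{R3}) tends to one as $K\to\infty$, so
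\begin{equation}
E_T^{\max}\sim\frac{K^{3/2}\Delta}{3c^2}.
\label{largeK}
\end{equation}
In particular, SC1 and SC2 alone set no limit. For comparison, the attractor of \cite{PMB} lasts about $K\Delta/3c$ e-foldings in our notation, which is shorter by a factor $\sqrt K/c$. At the other extreme, as $K\to c^2<2$, our coefficient tends to $1/c$, the value for a single exponential potential.

In \cite{AOSV} the range is instead measured along the trajectory. Its length is $\ell=\int r\,dN$, with $r=\sqrt{2s}$, and this stricter reading leads to a stronger bound. We now assume only Eq.(\ref{along}), but restrict attention to the accelerating era, $\epsilon\leq1$. In that era
\begin{equation}
r\leq\sqrt2,\qquad W\geq1+\tfrac12r^2,\qquad\int\mu\,dN\leq3(1-\Omega_0),
\label{acc}
\end{equation}
the last because $\mu'\leq-\mu$.

Let $\lambda_T=q/Wr$ be the downhill slope along the motion, so that $|\lambda_T|\leq\lambda$. The zeros of $r$ are isolated because $\nabla V\neq0$. Away from them, Eqs.(\ref{sprime}) and (\ref{qprime}) and $W'=2\epsilon W-q$ give
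\begin{equation}
r'=W\lambda_T-(3-\epsilon)r,\qquad\lambda_T'=(\lambda_T^2-K_T)\,r+\frac{W(\lambda^2-\lambda_T^2)}r .
\label{rT}
\end{equation}
Introduce the increasing concave function
\begin{equation}
X(x)=\int_0^\infty\left(1-e^{-xt}\right)e^{-t^2/2}\,dt,\qquad X_{,x}=1-\sqrt{\frac\pi2}\,x+xX ,
\label{X}
\end{equation}
where the second relation follows on integrating by parts. Set $r_1=c\sqrt{3/K}$, $x=r/r_1$ and $\chi(r)=r_1X(x)$. Then $0<\chi_{,r}\leq\chi/r\leq1$.

The quantity $Z=\chi\lambda_T=-(\chi/r)(\ln V)'$ is locally Lipschitz in $N$, also at the zeros of $r$. By Eq.(\ref{rT}),
\begin{equation}
Z'\geq\chi_{,r}\left(W\lambda^2-3r\lambda\right)-3c^2xX .
\end{equation}
For $\lambda\geq c$, completing a square and using Eq.(\ref{acc}) gives
\begin{equation}
W\lambda^2-3r\lambda\geq Wc^2-3cr-\frac{9r^2}{4W}\geq Wc^2-(3c+1.6)\,r .
\end{equation}
From Eq.(\ref{X}) we also have $W\chi_{,r}-3xX\geq3-3\sqrt{\pi/2}\,x-s-\mu$, and $s\leq r/\sqrt2$. Together these yield
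\begin{equation}
1\leq\frac{Z'}{3c^2}+\frac\mu3+\Gamma r,\qquad\Gamma=\frac{\sqrt{\pi K/6}+1}c+\frac{0.54}{c^2}+0.24 .
\label{Gamma}
\end{equation}

Initially $Z\geq0$, by Eq.(\ref{today}). In one accelerated e-folding $\ln V$ falls by at most $2+\ln3<3.1$, because $\epsilon\leq1$ and $1\leq W\leq3$. So $Z\leq3.1$ at some time in the last e-folding. We integrate Eq.(\ref{Gamma}) up to that time.

{\it Result 4:~~~ An accelerating era that obeys Eq.(\ref{along}) and has path length $\ell$ lasts}
\begin{equation}
N\leq\Gamma\,\ell+2-\Omega_0+\frac{1.04}{c^2}.
\label{R4}
\end{equation}

The solutions of Result 3 have $N=\ell/\sqrt{2\epsilon}$, which approaches $\ell\sqrt{K/3}/c$ at large $K$. The powers of $K$ and $c$ in the leading term of Eq.(\ref{R4}) are thus optimal, and its coefficient is within a factor $\sqrt{\pi/2}\simeq1.25$ of the best possible.

For one field $K$ drops out, as in \cite{AOSV}. The field keeps rolling downhill, so $\lambda_T\geq c$ and Eq.(\ref{rT}) gives $r'\geq(3-s)(c-r)-c\mu$. Dividing by $3-s\geq2$ and integrating, we find $N\leq(\ell+0.54)/c+\frac32(1-\Omega_0)$ in the accelerating era. This is a rigorous counterpart of Eq.(\ref{old}).

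\section{Cyclic Cosmology}

In the model of \cite{BF} the universe avoids accumulating entropy by breaking up, at turnaround, into causal patches that are almost all empty. Matching the expanding and contracting scale factors gives about $2\times10^{122}$ patches and $E_T\simeq94$ \cite{CF}. We take these figures as input.

They were obtained for constant $H$, but a rolling field does not reach the same number of patches any sooner. Since $H$ never increases, a present Hubble volume contains at most $e^{3N}$ Hubble volumes after $N$ e-foldings. To obtain $2\times10^{122}$ of them requires $N>93.8$.

Set $c=\Delta=1$ and $\Omega_0=0.7$, and allow any $\omega_0\leq-0.7$. Eq.(\ref{R2}) then gives
\begin{equation}
E_T<19\quad(K=10),\qquad E_T<91\quad(K=38).
\end{equation}
In the second case $\epsilon_*=0.03624$, the first term of Eq.(\ref{R2}) is at most $87.3$, and $B=2.23$. A theory obeying Eq.(\ref{hess}) with a smaller $K$ also obeys it with $K=38$. The cyclic requirement is therefore excluded for all $K\leq38$, whatever the number of fields. For $c=0.6$, the value used in \cite{AOSV,CF}, it is excluded for all $K\leq18$.

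In the other direction, take $c=\Delta=1$ and $K=120$. Then $\epsilon_*=0.01215$, and Eq.(\ref{R3}) gives
\begin{equation}
E_-\simeq107 .
\end{equation}
More than 94 e-foldings, with $\omega\simeq-0.99$, are thus compatible with SC1 and SC2 at $c=\Delta=1$. The smallest $K$ that allows this lies between 38 and 120, the upper value being established without matter. In terms of the Hubble scale $\sqrt{V/3}$, the threshold mass $\sqrt{KV}$ is between about 10 and 19.

If SC1 limits the path length, then for $c=\ell=1$ Eq.(\ref{R4}) reads
\begin{equation}
N\leq\sqrt{\pi K/6}+4.12 .
\end{equation}
An uninterrupted acceleration of 94 e-foldings now needs $K>1.5\times10^4$, corresponding to a mass above 200 times the Hubble scale. The matter-free solutions of Result 3 achieve it at $K=2.7\times10^4$.

\section{Discussion}

The conflict found in \cite{CF} holds far beyond the single-field setting in which it was derived. It persists for any number of fields, on any field space and along any trajectory obeying the gradient clause of SC2, provided the scalar masses stay below about ten times the Hubble scale. It does not follow from the SCs alone, because the longest lifetime grows as $K^{3/2}$ at fixed geodesic range.

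Our upper bounds are classical, and assume a flat homogeneous universe with uncoupled matter. They do not count time spent under the hilltop clause of SC2. The solutions of Result 3 serve to prove optimality. They have no matter, they use a strongly curved field space with a narrow tachyonic region, and we have neither studied their stability nor derived them from string theory. We have also not found the best constant in Result 4.

To the three possibilities listed in \cite{CF} one should therefore add a fourth: the dark energy may consist of several fields, one of them much heavier than the Hubble scale, moving along a turning trajectory. Eqs.(\ref{R2}) and (\ref{R4}) say how heavy that field must be. Whether string theory supplies such a sector remains open.

\end{document}
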